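# Ridge and ridgeless regression with arbitrary row covariances: the sharp ridge scale and the location of the peaks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Ye, Laha and Austern derived deterministic equivalents for the risk of ridge regression with heterogeneous Gaussian rows. They assume commuting covariances, a connectivity condition, a signal of small $\ell_1$ norm, and a ridge $\lambda>n^{-\alpha}$ with $\alpha$ small. We remove the first three assumptions and reach the range $n\lambda\to\infty$, which is sharp. Under a quantitative form of their non-switching condition we reach every $\lambda\ge0$, including the minimum-norm interpolator. We also locate the peaks for singular, non-commuting covariances and prove their conjecture for positive-definite designs. The main tool is a dimension-free matrix inequality: the expected resolvent lies between its deterministic equivalents at ridge levels $\lambda\pm O(1/n)$.

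## 1. Setting and previous work

The rows $x_i\sim N(0,\Sigma_i)$ of $X\in\mathbb R^{n\times p}$ are independent, with $0\preceq\Sigma_i\preceq I$. We observe $X\beta$ plus independent centered white noise, where $|\beta|\le1$. For a ridge level $\lambda$, write $\mu=n\lambda$ and
$$Q(\mu)=(I+X^\top X/\mu)^{-1}.$$
For a test covariance $0\preceq\Sigma_0\preceq I$, the prediction risk of ridge regression is $\mathcal B+\sigma_{\rm noise}^2\mathcal V$, where
$$\mathcal B=\beta^\top Q\Sigma_0Q\beta,\qquad \mathcal V=\operatorname{tr}\Sigma_0X^\top X(X^\top X+\mu)^{-2}=\operatorname{tr}\Sigma_0Q'(\mu).$$
Values at $\mu=0$ are limits as $\mu\downarrow0$ for fixed $n,p$. They give the risk of the minimum-norm least-squares estimator.

Let $R=R(\mu)\succ0$ solve
$$R=\Big(I+\sum_i\Sigma_i/d_i\Big)^{-1},\qquad d_i=\mu+\operatorname{tr}\Sigma_iR. \tag{1}$$
For symmetric $B$, let $\mathcal K[B]$ be the solution $K$ of
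$$K=R\Big(B+\sum_i d_i^{-2}\operatorname{tr}(\Sigma_iK)\,\Sigma_i\Big)R. \tag{2}$$
Both solutions exist and are unique (Section 3). The deterministic equivalents are
$$\mathsf B=\beta^\top\mathcal K[\Sigma_0]\beta,\qquad \mathsf V=\operatorname{tr}\Sigma_0R'(\mu).$$

For diagonal $\Sigma_i$ and $\Sigma_0=\bar\Sigma:=\frac1n\sum_i\Sigma_i$, these are the formulas of [1]. Up to a constant rescaling, our setting contains that of the main theorem of [1]. It also covers their dependent designs, because rotating such a design on the left makes the rows independent and leaves $X^\top X$ unchanged.

**Previous results.**

- Theorem 3 of [1] shows that $\mathcal B-\mathsf B\to0$ and $\mathcal V-\mathsf V\to0$ almost surely. It assumes commuting $\Sigma_i$, a connected variance profile, $p\asymp n$, $\|\beta\|_1\le n^{1/4-\delta}$ and $\lambda>n^{-\alpha}$. Its proof needs $\alpha<1/12$. That paper leaves open the case $\lambda=0$ (Remark 4), divergence along sequences that only approach a switching configuration (Remark 5), and a conjecture on positive-definite designs (Section 5).
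- Louart [2] allows arbitrary covariances and non-Gaussian rows, with $\lambda$ bounded away from zero.
- For $p\asymp n$, the general Gaussian resolvent bound of Bandeira, Boedihardjo and van Handel [3, Theorem 2.8] gives $\|\mathbb EQ-R\|=O(1/(n\lambda^2))$.
- Small or zero ridge has been treated for identically distributed rows [4, 5, 6], for variance profiles bounded away from zero [7], and for pooled nondegenerate populations [8]. Kammoun and Alouini [9] bound the smallest singular value for nondegenerate heterogeneous covariances.
- The multiple-descent results of [10] concern positive-definite groups and take $n\to\infty$ before $\lambda\to0$.

## 2. Results

**Theorem 1 (resolvent inequality).** There is an absolute constant $C_0\ge4$ such that, for all $n$, $p$ and $0\preceq\Sigma_i\preceq I$,
$$R(\mu-C_0)\preceq\mathbb EQ(\mu)\preceq R(\mu+4).$$
The upper bound holds for $\mu>0$ and the lower bound for $\mu>C_0$.

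Since $0\preceq R'\preceq I/(4\mu)$, this gives $\|\mathbb EQ-R\|\le C/(n\lambda)$.

**Theorem 2 (positive ridge).** There is an absolute constant $C$, and for each $\epsilon>0$ a constant $C_\epsilon$, such that for $\mu\ge C$ and $t\ge1$, with probability at least $1-4e^{-t^2}$,
$$|\mathcal B-\mathsf B|\le\frac{Ct}{\sqrt\mu},\qquad \big|\sqrt{\mathcal V}-\sqrt{\mathsf V}\big|\le\frac{C_\epsilon\sqrt{\mathsf V}}{\mu^{1-\epsilon}}+\frac{Ct}{\mu}.$$
Conversely, for each fixed $\mu>0$ there are designs and signals satisfying the assumptions of [1] for which, at $\lambda=\mu/n$, $\mathcal B-\mathsf B$ does not tend to zero in probability.

Thus $\mathcal B-\mathsf B$ and $(\mathcal V-\mathsf V)/(1+\mathsf V)$ tend to zero in probability if $n\lambda\to\infty$, and almost surely if $n\lambda/\log n\to\infty$. Since $\mathsf V\le p/(4\mu)$, the additive statement $\mathcal V-\mathsf V\to0$ of [1] holds for every $\alpha<1/2$ when $p=O(n)$.

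Going below the scale $1/n$ requires a condition on the design. Define
$$R_0=\lim_{\mu\downarrow0}R(\mu),\quad u_i=\lim_{\mu\downarrow0}\frac{\mu}{d_i(\mu)},\quad \delta_i=\frac{\operatorname{tr}\Sigma_iR_0}{n},\quad U=\frac1n\sum_iu_i\Sigma_i,$$
and define the *margin*
$$\theta=\min\Big\{\lambda_{\min}(R_0+U),\ \min_i(u_i+\delta_i)\Big\}.$$

**Theorem 3 (all ridge levels, including zero).** Let $n\ge2$, $p\le Ln$ and $\theta>0$. Then $\mathsf V(0)<\infty$. Put $\eta=\log n/(n\theta^6)$. For $0<\epsilon<1/2$ there is $C=C(L,\epsilon)$ with the following property. If $\eta\le1/C$, then for each $\mu\ge0$, with probability at least $1-Cn^{-2}$, every nonzero singular value of $X$ is at least $\theta^3\sqrt n/C$, and
$$|\mathcal B-\mathsf B|\le C\eta^{1/2-\epsilon},\qquad|\mathcal V-\mathsf V|\le C\eta^{1/2-\epsilon}(1+\mathsf V).$$

For fixed $\theta$ the bias rate is nearly optimal. In the isotropic model with $p=2n$ and $|\beta|=1$, the ridgeless bias is a Beta variable with standard deviation of order $n^{-1/2}$.

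To locate the peaks, say that a design has *type* $(m,a)$, where $0<a\le1$, if $p\le n/a$ and the rows split into groups $I_1,\dots,I_m$ with the following properties.

- Each group has $|I_g|\ge an$.
- There are subspaces $E_g$, with orthogonal projections $P_g$, such that $aP_g\preceq\Sigma_i\preceq P_g$ for $i\in I_g$.
- For each $S\subseteq[m]$ we have $\sum_{g\in S}P_g\succeq aP_S$, where $P_S$ projects onto $E_S=\sum_{g\in S}E_g$.

The last property is automatic when the $P_g$ commute. Covariances within a group may all differ and need not commute. Put $I_S=\bigcup_{g\in S}I_g$ and
$$f(S)=\dim E_S-|I_S|.$$
This is the function in Rado's extension [11] of Hall's theorem. Let $n\Delta$ be the difference between the two smallest of the $2^m$ numbers $f(S)$, counted with multiplicity.

**Theorem 4 (peaks).** For a design of type $(m,a)$ there are $c,C>0$, depending only on $m$ and $a$, such that:

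(a) $\theta\ge c\Delta^m$.

(b) If $\Sigma_0=\bar\Sigma$, $0\le\lambda\le1$ and $\kappa=\Delta+\lambda^{1/(m+1)}$, then $c\kappa^{-1}\le1+\mathsf V\le C\kappa^{-m}$.

Every fixed design has type $(n,a)$ for some $a>0$. So for $\Sigma_0=\bar\Sigma$, Theorems 3 and 4 give
$$\mathsf V(0)<\infty\iff\theta>0\iff J\mapsto\operatorname{rank}\Big(\sum_{i\in J}\Sigma_i\Big)-|J|\ \text{ has a unique minimizer}.$$
This extends the switching criterion of [1] to non-commuting covariances. It also shows that the hypothesis $\theta>0$ in Theorem 3 is necessary.

**Corollary 5.** Take designs of a fixed type with $n\to\infty$ and $\Sigma_0=\bar\Sigma$. Let $\lambda_n\to0$ at any rate, with $\lambda_n=0$ allowed.

- If $\Delta_n\to0$, then $\mathcal V\to\infty$ almost surely.
- If $\liminf\Delta_n>0$, then $\mathsf V=O(1)$, and $\mathcal B-\mathsf B\to0$ and $\mathcal V-\mathsf V\to0$ almost surely.

*Proof.* The variance $\mathcal V$ decreases in $\lambda$. For the first claim, apply Theorems 2 and 4(b) at ridge level $\max(\lambda_n,n^{-1/2})$. For the second, apply Theorems 3 and 4. In both cases conclude by Borel–Cantelli. ∎

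This answers Remark 5 of [1] for designs of a fixed type.

If $aI\preceq\Sigma_i\preceq I$ for all $i$ and $p\le n/a$, then $m=1$ and $\Delta=|p/n-1|$. Hence
$$1+\mathsf V\asymp\frac1{|p/n-1|+\sqrt\lambda}.$$
The variance therefore diverges exactly when $p/n\to1$, which proves the positive-definite conjecture of [1].

For an example with no common eigenbasis, take $E_g=\mathbb R^{p/2}\otimes\ell_g$ for three fixed distinct lines $\ell_g\subset\mathbb R^2$, with group sizes $2n/3,n/6,n/6$. The peaks are exactly at $p/n=2/3$ and $p/n=4/3$.

All our results are for Gaussian rows. We do not claim that the powers of $\theta$ are optimal.

## 3. The deterministic equation

For $A\succ0$, $\mu>0$ and a set $\mathcal F$ of rows, consider the order-preserving map
$$T(P)=\Big(A+\sum_{k\in\mathcal F}\frac{\Sigma_k}{\mu+\operatorname{tr}\Sigma_kP}\Big)^{-1}.$$

**Lemma 6.** If $P_1,P_2\succ0$, $P_1\preceq T(P_1)$ and $T(P_2)\preceq P_2$, then $P_1\preceq P_2$.

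*Proof.* Let $t$ be minimal with $P_1\preceq tP_2$. If $t>1$, then $P_1\preceq T(tP_2)\prec tT(P_2)\preceq tP_2$, contradicting minimality. ∎

So $T$ has at most one positive-definite fixed point. We use its standard operator representation.

Let $l_j$ be the creation operators on full Fock space, so that $l_j^*l_k=\mathbf 1_{j=k}$. Let $s_j=l_j+l_j^*$. The vacuum state $\tau$ is a trace on the algebra generated by the $s_j$. Put $\varphi=\mathrm{id}\otimes\tau$. For Hermitian matrices $H_j$ and $\operatorname{Im}Z\succ0$, the matrix $M=\varphi[(Z-\sum_j H_j\otimes s_j)^{-1}]$ satisfies the matrix Dyson equation [12]
$$M^{-1}+\sum_jH_jMH_j=Z.$$

Define
$$\mathcal X=\sum_{k\in\mathcal F}\sum_{j\le p}e_k(\Sigma_k^{1/2}e_j)^\top\otimes s_{kj},\qquad\mathcal Q=(A+\mathcal X^*\mathcal X/\mu)^{-1}.$$
Apply the Dyson equation to $\left(\begin{smallmatrix}0&\mathcal X^*\\\mathcal X&0\end{smallmatrix}\right)$ with $Z=\mathrm i\operatorname{diag}(A,\mu I)$. The off-diagonal blocks of $M$ vanish by the symmetry $s_j\mapsto-s_j$. The diagonal blocks show that
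$$R_\mu^{\mathcal F}(A):=\varphi(\mathcal Q)$$
is the fixed point of $T$. In particular $R(\mu)$ increases and $R(\mu)/\mu$ decreases in $\mu$, so the limits defining $\theta$ exist.

For the rest of this section let $A\succeq I$ and $R=R_\mu^{\mathcal F}(A)$. Define $d_k$ and $\mathcal K$ as in (1) and (2), with sums over $\mathcal F$.

The positive map $K\mapsto\sum_k d_k^{-2}\operatorname{tr}(\Sigma_kK)R\Sigma_kR$ sends $R$ to a matrix bounded by $R-RAR\prec R$. Its spectral radius is therefore below one, so (2) has a unique solution. Differentiating $R=T(R)$ in $A$ and in $\mu$ gives
$$\mathcal K[B]=\varphi(\mathcal QB\mathcal Q),\qquad \mathcal K\Big[\sum_kd_k^{-2}\Sigma_k\Big]=\partial_\mu R=\frac{\varphi(\mathcal Q-\mathcal QA\mathcal Q)}\mu\preceq\frac I{4\mu}. \tag{3}$$
Thus $\mathcal K$ preserves positivity, is self-adjoint for the trace inner product, and satisfies $\mathcal K[I]\preceq R\preceq I$.

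**Lemma 7.** For symmetric $B$, put $b_k=\operatorname{tr}(B\,\mathcal K[\Sigma_k])$ and $W=\sum_kb_kd_k^{-2}\Sigma_k$. Then
$$\mathcal K_2[B]:=\varphi(\mathcal QB\mathcal QB\mathcal Q)\preceq\mathcal K[BRB+BRW+WRB].$$

*Proof.* Insert $R^{\mathcal F}_\mu(A+tB)=R-t\mathcal K[B]+t^2\mathcal K_2[B]+O(t^3)$ into the fixed-point equation. Comparing the coefficients of $t^2$ gives
$$\mathcal K_2[B]=\mathcal K\big[(B+W)R(B+W)-W_2\big],\qquad W_2=\sum_kb_k^2d_k^{-3}\Sigma_k.$$
It remains to show $WRW\preceq W_2$, a form of Kadison's inequality. With $\xi_k=b_k/d_k$,
$$\begin{pmatrix}W_2&W\\W&R^{-1}\end{pmatrix}\succeq\sum_k\begin{pmatrix}\xi_k^2&\xi_k\\\xi_k&1\end{pmatrix}\otimes\frac{\Sigma_k}{d_k}\succeq0.$$
Take the Schur complement. ∎

## 4. The upper bound in Theorem 1

We replace the rows of $\mathcal X$ by those of $X$ one at a time. Row-by-row interpolation appears in [5], and interpolation with a free model in [3, 13]. Here a constant shift of the ridge turns the interpolation into an exact matrix supermartingale.

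**Lemma 8.** Let $A\succeq I$, $\mu>0$, $\nu=\mu+4$ and $i\notin\mathcal F$. Then
$$\mathbb E\,R_\nu^{\mathcal F}(A+x_ix_i^\top/\mu)\preceq R_\nu^{\mathcal F\cup\{i\}}(A).$$

*Proof.* Write $x=x_i$ and $\Sigma=\Sigma_i$. Let $R,\mathcal Q,\mathcal K,\mathcal K_2,d_k$ refer to $(A,\nu,\mathcal F)$, and put $r=\operatorname{tr}\Sigma R$. Fix $v\in\mathbb R^p$ and set
$$N=\mathcal K[vv^\top]\succeq0,\qquad m_0=\operatorname{tr}N\Sigma=v^\top\mathcal K[\Sigma]v,\qquad m_1=\mathbb E\,v^\top\mathcal K_2[xx^\top]v.$$

*Step 1: $m_1\le(r+3)m_0$.* Put $B=xx^\top-\Sigma$. Since $\mathcal K_2$ is quadratic and $\mathbb EB=0$,
$$m_1=v^\top\mathcal K_2[\Sigma]v+\mathbb E\,v^\top\mathcal K_2[B]v.$$
The first term is at most $m_0$, because $\Sigma\mathcal Q\Sigma\preceq\Sigma$. With $K_k=\mathcal K[\Sigma_k]$, Wick's formula gives
$$\mathbb E\,BRB=r\Sigma+\Sigma R\Sigma\preceq(r+1)\Sigma,\qquad\mathbb E[b_kB]=2\Sigma K_k\Sigma.$$
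By Lemma 7,
$$m_1\le(r+2)m_0+4\sum_kd_k^{-2}\,\|N^{1/2}\Sigma K_k\|_F\,\|\Sigma R\Sigma_kN^{1/2}\|_F. \tag{4}$$
Since $K_k^2\preceq K_k$, (3) gives
$$\sum_kd_k^{-2}\|N^{1/2}\Sigma K_k\|_F^2\le\frac{m_0}{4\nu}.$$
Equation (2) for $N$, traced against $\Sigma$, gives
$$\sum_kd_k^{-2}\|\Sigma R\Sigma_kN^{1/2}\|_F^2\le\sum_kd_k^{-2}\operatorname{tr}(\Sigma R\Sigma_kR)\operatorname{tr}(\Sigma_kN)\le m_0.$$
By Cauchy–Schwarz, the last term of (4) is at most $2m_0/\sqrt\nu\le m_0$.

*Step 2: adding the random row.* Let $q=x^\top\mathcal Qx$, a positive operator. The Woodbury identity gives
$$R-R_\nu^{\mathcal F}(A+xx^\top/\mu)=\varphi\big(\mathcal Qx(\mu+q)^{-1}x^\top\mathcal Q\big).$$
With $D=\mu+r+3$ we have $(\mu+q)^{-1}\succeq2/D-(\mu+q)/D^2$. Hence the expected quadratic form of the right side at $v$ is at least
$$\frac{2m_0}D-\frac{\mu m_0+m_1}{D^2}\ge\frac{m_0}D.$$
Since $v$ is arbitrary,
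$$\mathbb E\,R_\nu^{\mathcal F}(A+xx^\top/\mu)\preceq R-\mathcal K[\Sigma]/D.$$

*Step 3: adding the free row.* Let $\tilde R=R_\nu^{\mathcal F\cup\{i\}}(A)$ and $d=\nu+\operatorname{tr}\Sigma\tilde R$. By uniqueness and convexity of the inverse,
$$\tilde R=R_\nu^{\mathcal F}(A+\Sigma/d)\succeq R-\mathcal K[\Sigma]/d.$$
As $\mathcal K[\Sigma]\preceq R$, this gives $d\ge\nu+r(1-1/d)$. If $r>d$, it would follow that $d>\nu+d-1$, which is impossible. So $r\le d$, and $d\ge\nu+r-1=D$. Therefore $\tilde R\succeq R-\mathcal K[\Sigma]/D$. ∎

By the lemma, the matrices $R_\nu^{\{j+1,\dots,n\}}\big(I+\sum_{i\le j}x_ix_i^\top/\mu\big)$ have decreasing expectations in $j$. They equal $R(\mu+4)$ at $j=0$ and $Q(\mu)$ at $j=n$. This proves the upper bound.

## 5. The lower bound in Theorem 1

Let $\mu\ge2$. Put $G=(\mu I+XX^\top)^{-1}$ and $g_i=X^\top Ge_i=Qx_i/\mu$. Let $Q_i$ be $Q$ with row $i$ deleted. Deleting a row adds to $Q$ a positive semidefinite matrix of rank and norm at most one. Also
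$$G_{ii}=\frac1{\mu+x_i^\top Q_ix_i},\qquad g_i=G_{ii}Q_ix_i.$$
Set $\hat d_i=\mu+\operatorname{tr}\Sigma_iQ_i$ and $\bar d_i=\mathbb E\hat d_i$. Fix $w\in\mathbb R^p$, and put $h_i=\Sigma_iw$ and $\sigma_i^2=w^\top\Sigma_iw\ge|h_i|^2$. We will prove
$$w^\top(\mathbb EQ)^{-1}w\le|w|^2+\sum_i\sigma_i^2\Big(\frac1{\bar d_i}+\frac{C_0}{\bar d_i^2}\Big). \tag{5}$$

This suffices. For $\mu>C_0$ the bracket is at most $1/(\bar d_i-C_0)$, and $\bar d_i\ge\mu+\operatorname{tr}\Sigma_i\mathbb EQ$. So $\mathbb EQ\succeq T(\mathbb EQ)$ for the map $T$ with $A=I$ and ridge $\mu-C_0$. Lemma 6 then gives the lower bound.

### Step 1: a test vector

For any square-integrable random $z$ with $\mathbb Ez=w$,
$$w^\top(\mathbb EQ)^{-1}w\le\mathbb E\,z^\top Q^{-1}z=\mathbb E|z|^2+\mathbb E|Xz|^2/\mu. \tag{6}$$
To see this, take expectations in $2v^\top z\le v^\top Qv+z^\top Q^{-1}z$ with $v=(\mathbb EQ)^{-1}w$.

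Let $\partial_i$ be the derivative with respect to $x_i$ in the direction $h_i$. By Gaussian integration by parts, its adjoint is $\partial_i^*F=(w^\top x_i)F-\partial_iF$. For smooth functions with polynomially bounded derivatives, $\mathbb E\partial_i^*F=0$ and
$$\mathbb E\langle\partial_i^*F,\partial_k^*\tilde F\rangle=\mathbf 1_{i=k}\,\sigma_i^2\,\mathbb E\langle F,\tilde F\rangle+\mathbb E\langle\partial_kF,\partial_i\tilde F\rangle. \tag{7}$$
Choose
$$z=w-\sum_i\partial_i^*g_i,\qquad y=\sum_i\partial_i^*(Ge_i),\qquad\rho=(h_i^\top g_i)_{i\le n}.$$
We have $X\partial_i^*g_i=\partial_i^*(Xg_i)+\rho_ie_i$ and $Xg_i=e_i-\mu Ge_i$. Hence $Xz=\mu y-\rho$.

In $\mathbb R^{p+n}$, put $\Theta_i=(g_i,\sqrt\mu\,Ge_i)$ and $\Pi h=(Qh,-\sqrt\mu\,GXh)$. Direct computation gives
$$\langle\Theta_i,\Theta_k\rangle=G_{ik},\qquad\langle\Pi h,\Theta_i\rangle=0,\qquad\langle\Pi h,\Pi h'\rangle=h^\top Qh',$$
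$$\partial_k\Theta_i=G_{ik}\,\Pi h_k-(h_k^\top g_i)\,\Theta_k.$$
Define
$$\Xi_0=\mathbb E\sum_{i,k}G_{ik}^2\,h_i^\top Qh_k,\qquad\Xi=\mathbb E\sum_{i,k}G_{ik}(h_k^\top g_i)(h_i^\top g_k).$$
By (7) and integration by parts,
$$\mathbb E|z-w|^2+\mu\,\mathbb E|y|^2=\sum_i\sigma_i^2\,\mathbb EG_{ii}+\Xi_0+\Xi,$$
$$\mathbb E\,y^\top\rho=\mathbb E\sum_{i,k}G_{ik}\,\partial_i\rho_k=\Xi_0-\Xi.$$
So the right side of (6) equals
$$|w|^2+\sum_i\sigma_i^2\,\mathbb EG_{ii}-\Xi_0+3\Xi+\mathbb E|\rho|^2/\mu. \tag{8}$$
By the Schur product theorem $\Xi_0\ge0$, so we may drop that term.

### Step 2: terms involving one row

We use throughout that $L^q$ norms of Gaussian polynomials of bounded degree are at most $C_q$ times their $L^2$ norms.

Let $0\preceq P\preceq I$ be fixed, and let $\alpha=\mu+x_i^\top Px_i$ have mean $\bar\alpha$. Then $\operatorname{Var}\alpha\le2\bar\alpha$. The standard lower-tail bound for positive Gaussian quadratic forms gives $\mathbb P(\alpha\le\bar\alpha/2)\le e^{-\bar\alpha/16}$. Since $\alpha\ge1$,
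$$\|\alpha-\bar\alpha\|_q\le C_q\sqrt{\bar\alpha},\qquad\|1/\alpha\|_q\le C_q/\bar\alpha. \tag{9}$$

The gradient of $\operatorname{tr}\Sigma_iQ$ in $X$ is $-2XQ\Sigma_iQ/\mu$. As $\|XQ\|\le\sqrt\mu/2$, its Frobenius norm is at most $(\operatorname{tr}\Sigma_iQ/\mu)^{1/2}$. The same holds with row $i$ deleted. So $\hat d_i^{1/2}$ is a 1-Lipschitz function of standard Gaussian variables, and Gaussian concentration gives (9) for the pair $(\hat d_i,\bar d_i)$.

Combining this with (9) applied conditionally on $Q_i$ gives (9) for the pair $(1/G_{ii},\bar d_i)$. Since $\mathbb E[1/G_{ii}]=\bar d_i$, Hölder's inequality yields
$$\mathbb EG_{ii}=\frac1{\bar d_i}+\frac{\mathbb E[(1/G_{ii}-\bar d_i)^2G_{ii}]}{\bar d_i^2}\le\frac1{\bar d_i}+\frac C{\bar d_i^2},$$
$$\mathbb E\rho_i^2=\mathbb E\big[G_{ii}^2(h_i^\top Q_ix_i)^2\big]\le\frac{C\sigma_i^2}{\bar d_i^2}.$$
The second bound also controls the diagonal terms $G_{ii}\rho_i^2$ of $\Xi$.

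### Step 3: the off-diagonal terms of $\Xi$

Fix $i\ne k$. Let $P$ be $Q$ with both rows deleted. In this step $\mathbb E'$ and $\|\cdot\|_q$ integrate only over $x_i,x_k$. Put
$$\alpha=\mu+x_i^\top Px_i,\quad\alpha'=\mu+x_k^\top Px_k,\quad\chi=x_i^\top Px_k,\quad D=\alpha\alpha'-\chi^2.$$
Let $\bar\alpha=\mathbb E'\alpha$, $\bar\alpha'=\mathbb E'\alpha'$ and $\alpha_*=\min(\bar\alpha,\bar\alpha')$. Then $\bar\alpha-1\le\hat d_i\le\bar\alpha$, and
$$t:=\mathbb E'\chi^2=\operatorname{tr}\Sigma_iP\Sigma_kP\le\alpha_*.$$
Block inversion gives
$$G_{ii}=\frac{\alpha'}D,\quad G_{ik}=-\frac\chi D,\quad g_i=\frac{P(\alpha'x_i-\chi x_k)}D,\quad g_k=\frac{P(\alpha x_k-\chi x_i)}D.$$
With $\omega=\alpha\alpha'/D^3$, $\ell=h_k^\top Px_i$ and $\ell'=h_i^\top Px_k$, the $(i,k)$ term of $\Xi$ is
$$Z_{ik}=-\chi\,\omega\Big(\ell-\frac\chi{\alpha'}h_k^\top Px_k\Big)\Big(\ell'-\frac\chi\alpha h_i^\top Px_i\Big).$$

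Each of $\alpha/\bar\alpha$, $\alpha'/\bar\alpha'$ and $D/(\bar\alpha\bar\alpha')$ equals $1+O(\alpha_*^{-1/2})$ in every $L^q$. Since $1/D=G_{ii}/\alpha'$, (9) also gives $\|1/D\|_q\le C_q/(\bar\alpha\bar\alpha')$. Hence
$$\|(\bar\alpha\bar\alpha')^2\omega-1\|_q\le C_q\alpha_*^{-1/2}. \tag{10}$$

Put $a_1=\|\ell\|_2=|\Sigma_i^{1/2}Ph_k|$ and $a_2=\|\ell'\|_2=|\Sigma_k^{1/2}Ph_i|$. Then
$$|\mathbb E'\chi\ell\ell'|=|h_k^\top P\Sigma_iP\Sigma_kPh_i|\le a_1a_2.$$
By (10) and $\|\chi\|_q\le C_q\sqrt{\alpha_*}$, it follows that $(\bar\alpha\bar\alpha')^2|\mathbb E'\chi\omega\ell\ell'|\le Ca_1a_2$. Bound the other three products in $Z_{ik}$ by Hölder's inequality. This gives
$$\begin{aligned}(\bar\alpha\bar\alpha')^2|\mathbb E'Z_{ik}|&\le C\Big(a_1a_2+\frac{t\,a_1\sigma_i}{\bar\alpha}+\frac{t\,a_2\sigma_k}{\bar\alpha'}+\frac{t^{3/2}\sigma_i\sigma_k}{\bar\alpha\bar\alpha'}\Big)\\&\le C\Big(a_2^2+\frac{t\sigma_i^2}{\bar\alpha}\Big)+C\Big(a_1^2+\frac{t\sigma_k^2}{\bar\alpha'}\Big).\end{aligned}$$

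Swapping $i$ and $k$ exchanges the last two brackets, so it suffices to sum the first. That bracket equals $\mathbb E'Y$, where
$$Y=x_k^\top P\big(h_ih_i^\top+\sigma_i^2\Sigma_i/\bar\alpha\big)Px_k\ge0.$$
By Cauchy–Schwarz,
$$(\mathbb E'Y)^2\le\mathbb E'[Y/\alpha'^2]\;\mathbb E'[Y\alpha'^2]\le C\bar\alpha'^2\,\mathbb E'[Y/\alpha'^2]\;\mathbb E'Y.$$
Now $Px_k/\alpha'=Q_ix_k/\mu$ and $\bar\alpha\ge\hat d_i$. Moreover
$$\sum_{k\ne i}\frac{Q_ix_kx_k^\top Q_i}{\mu^2}=\frac{Q_i-Q_i^2}\mu\preceq Q_i.$$
Therefore
$$\sum_{k\ne i}\mathbb E\frac{\mathbb E'Y}{(\bar\alpha\bar\alpha')^2}\le C\,\mathbb E\Big[\hat d_i^{-2}\operatorname{tr}\big((h_ih_i^\top+\sigma_i^2\Sigma_i/\hat d_i)Q_i\big)\Big]\le\frac{C\sigma_i^2}{\bar d_i^2}.$$
Thus $|\Xi|\le C\sum_i\sigma_i^2/\bar d_i^2$. With Step 2 and (8), this proves (5) and completes Theorem 1. ∎

## 6. Proof of Theorem 2

Taylor's theorem and equivalence of norms on polynomials give, for $e\in C^{k+1}[s,s+h]$,
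$$|e'(s)|\le C_k\big(h^{-1}\sup|e|+h^k\sup|e^{(k+1)}|\big). \tag{11}$$
Assume $\mu\ge4C_0$.

**Mean of the bias.** For $s\ge0$ let $A_s=I+s\Sigma_0$ and
$$e(s)=\beta^\top\big(\mathbb E(A_s+X^\top X/\mu)^{-1}-R_\mu^{[n]}(A_s)\big)\beta.$$
Apply Theorem 1 to the rows $A_s^{-1/2}x_i$. It places the expectation between $R^{[n]}_{\mu-C_0}(A_s)$ and $R^{[n]}_{\mu+4}(A_s)$. By (3), $|e|\le C/\mu$.

Both terms of $e$ have second derivative in $[0,2]$, and $e'(0)=\mathsf B-\mathbb E\mathcal B$. So (11) with $k=1$ and $h=\mu^{-1/2}$ gives $|\mathbb E\mathcal B-\mathsf B|\le C/\sqrt\mu$.

**Mean of the variance.** Both $F(\mu)=\operatorname{tr}\Sigma_0R(\mu)$ and $\bar F(\mu)=\operatorname{tr}\Sigma_0\mathbb EQ(\mu)$ are integrals of $\mu/(\mu+s)$ against positive measures on $s\ge0$. For any such function, $F'$ decreases, $\mu^2F'$ increases, and
$$|F^{(k+1)}|\le(k+1)!\,\mu^{-k}F'.$$
By Theorem 1, on $[\mu/2,2\mu]$ we have $|\bar F-F|\le C_0F'(\mu/4)\le CF'(\mu)$. Concavity then gives
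$$\bar F'(\mu)\le\tfrac2\mu\big(\bar F(\mu)-\bar F(\mu/2)\big)\le CF'(\mu).$$
Apply (11) to $\bar F-F$ at $\mu$, with $h=\mu^{k/(k+1)}$. We obtain, for every $k$,
$$|\mathbb E\mathcal V-\mathsf V|\le C_k\,\mu^{-k/(k+1)}\,\mathsf V.$$

**Fluctuations.** We have $\sqrt{\mathcal V}=\|\Sigma_0^{1/2}X^\top G\|_F$ and the differentials
$$dQ=-Q(dX^\top X+X^\top dX)Q/\mu,\qquad d(X^\top G)=Q\,dX^\top G-X^\top G\,dX\,X^\top G.$$
So $\mathcal B$ is $2/\sqrt\mu$-Lipschitz and $\sqrt{\mathcal V}$ is $2/\mu$-Lipschitz in the Frobenius norm of $X$. Gaussian concentration gives, with probability at least $1-4e^{-t^2}$,
$$|\mathcal B-\mathbb E\mathcal B|\le Ct/\sqrt\mu,\qquad|\sqrt{\mathcal V}-\sqrt{\mathbb E\mathcal V}|\le Ct/\mu.$$
Together with the bounds on the means, this proves the first part.

**Sharpness.** Let $k\ge2$, $n=4k+1$ and $p=8k$. Let $P$ project onto $e_2,\dots,e_{k+1}$. Give $2k$ rows covariance $P$, give $2k$ rows covariance $I$, and give the last row covariance $P+e_1e_1^\top$. Take $\beta=e_1$ and $\Sigma_0=\bar\Sigma\succeq\frac25I$. Any two rows share at least $k$ coordinates and any two coordinates share at least $2k$ rows. So Assumption 1 of [1] holds with $L_1=L_2=1$.

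For every design, taking the trace of $RR^{-1}$ in (1) gives
$$\operatorname{tr}R=p-n+\sum_i\mu/d_i. \tag{12}$$
Here this gives $d_i\ge2k$ for the isotropic rows, so $(R^{-1})_{11}\le2+1/\mu$. Since $\mathcal K[\Sigma_0]\succeq R\Sigma_0R$,
$$\mathsf B\ge\tfrac25(2+1/\mu)^{-2}.$$

On the other hand,
$$\mathcal B\le Q_{11}=\min_v\big(|e_1-X^\top v|^2+\mu|v|^2\big).$$
Write the last row as $\xi e_1+x'$, and let $Z$ be the $2k\times k$ nonzero block of the first group. Choosing $v=\xi^{-1}(-Z(Z^\top Z)^{-1}x',0,1)$ gives
$$\mathcal B\le\mu\,\xi^{-2}\big(1+x'^\top(Z^\top Z)^{-1}x'\big).$$
The quadratic form has mean $k/(k-1)\le2$ and is independent of $\xi\sim N(0,1)$. Hence $\mathbb P(\mathcal B\le\mathsf B/2)\ge c(\mu)>0$ for all $k$. ∎

## 7. Proof of Theorem 3

We use one further published result.

**Spectral inclusion** [3, Theorem 2.1]. Let $H=H_0+\sum_j\gamma_jH_j$, where the $H_j$ are Hermitian $d\times d$ matrices, $d\ge2$, and the $\gamma_j$ are independent standard Gaussians. Let $\mathcal H=H_0+\sum_j H_j\otimes s_j$. Put $\sigma^2=\|\sum_{j\ge1}H_j^2\|$, and let $v^2$ be the norm of the covariance matrix of the entries of $H$. With probability at least $1-e^{-t^2}$, every eigenvalue of $H$ lies within
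$$C\big(\sqrt{v\sigma}\,(\log d)^{3/4}+vt\big)$$
of the spectrum of $\mathcal H$.

Its use for smallest singular values, in Step 2 below, follows [3, 14].

**Step 1: a tall block and a wide block.** Write $u_i(\mu)=\mu/d_i$ and $U(\mu)=\frac1n\sum_i u_i(\mu)\Sigma_i$. Equation (1) gives
$$R(\mu)\big(\mu+nU(\mu)\big)=\mu I,\qquad\frac1{u_i(\mu)}=1+\operatorname{tr}\Sigma_i\big(\mu+nU(\mu)\big)^{-1}. \tag{13}$$
Letting $\mu\downarrow0$ in the first identity and in $u_i(\mu)d_i=\mu$ gives $R_0U=0$ and $u_i\delta_i=0$. In particular $\theta\le1$.

Let $J=\{i:u_i>0\}$ and $E=\operatorname{range}U$. By the definition of $\theta$:

- $u_i\ge\theta$ for $i\in J$, and $\delta_i\ge\theta$ for $i\notin J$;
- $U\succeq\theta$ on $E$;
- $R_0$ vanishes on $E$, and $R_0\succeq\theta$ on $E^\perp$.

Rows in $J$ lie in $E$. With rows split as $J,J^c$ and columns as $E,E^\perp$,
$$X=\begin{pmatrix}X_{11}&0\\X_{21}&X_{22}\end{pmatrix},$$
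and $\mathcal X$ has the same form. Empty blocks are ignored below.

Let $U^+$ be the pseudoinverse of $U$. Let $Y_1$ have rows $\sqrt{u_i/n}\,(U^+)^{1/2}x_i\in E$ for $i\in J$. Let $Y_2$ have *columns* $(n\delta_i)^{-1/2}R_0^{1/2}x_i\in E^\perp$ for $i\notin J$. We claim that both matrices satisfy
$$\mathbb EY^\top Y=I,\qquad\|\mathbb EYY^\top\|\le1-\theta,\qquad\|\operatorname{Cov}(Y)\|\le\frac1{n\theta}. \tag{14}$$
The first and third properties follow directly from the definitions.

For $Y_1$, fix $s>0$. For small $\mu$ we have $\mu+nU(\mu)\preceq s+nU$. Insert this in (13), and let $\mu\downarrow0$ and then $s\downarrow0$. This gives $u_i\operatorname{tr}(\Sigma_iU^+)/n\le1-u_i\le1-\theta$, which is the second property.

For $Y_2$, let $\mu\downarrow0$ in $R^{1/2}\big(\sum_{i\notin J}\Sigma_i/d_i\big)R^{1/2}\preceq I-R$ and restrict to $E^\perp$.

**Step 2: both blocks are bounded below.** Write either matrix as $Y=\sum_j\gamma_jB_j$, and let $\mathcal Y=\sum_j B_j\otimes s_j$. By (14), $\sum_j B_j\otimes l_j$ is an isometry and $\|\sum_j B_j\otimes l_j^*\|\le\sqrt{1-\theta}$. Hence $\mathcal Y^*\mathcal Y\succeq b^2$ with $b=\theta/2$.

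Consider
$$\mathcal H=\begin{pmatrix}b&\mathcal Y^*\\\mathcal Y&-b\end{pmatrix}.$$
For $-b<z<\sqrt2\,b$, the Schur complement of $\mathcal H-z$ is $(b^2-z^2+\mathcal Y^*\mathcal Y)/(b+z)$, which is invertible. So $\mathcal H$ has no spectrum in this interval.

The corresponding Gaussian matrix $H$ has the eigenvalue $(b^2+\lambda_{\min}(Y^\top Y))^{1/2}$. Apply spectral inclusion with $\sigma\le1$, $v^2\le2/(n\theta)$ and $t^2=2\log n$. The condition $\eta\le1/C$ forces $n$ to be large and $\theta\ge n^{-1/6}$, so the error is at most $b/4$. With probability at least $1-n^{-2}$, therefore,
$$\lambda_{\min}(Y^\top Y)\ge\big((\sqrt2-\tfrac14)^2-1\big)b^2\ge\theta^2/16.$$

Undo the scalings, using $u_i\le1$, $R_0\preceq I$ and the lower bounds from Step 1. The maps $X_{11}$ and $X_{22}^\top$ are then bounded below by $\theta^{3/2}\sqrt n/4$. The same holds for $\mathcal X_{11}$ and $\mathcal X_{22}^*$, with no condition on $\eta$.

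**Step 3: a spectral gap.** We have $X_{11}^+X_{11}=I$ and $X_{22}X_{22}^+=I$. So the matrix
$$X^-=\begin{pmatrix}X_{11}^+&0\\-X_{22}^+X_{21}X_{11}^+&X_{22}^+\end{pmatrix}$$
satisfies $XX^-X=X$. For $v\perp\ker X$ the vector $v-X^-Xv$ lies in $\ker X$, and hence $|v|\le\|X^-\|\,|Xv|$.

A net argument gives $\|X\|\le C\sqrt n$ with probability at least $1-e^{-n}$. Thus $\|X^-\|\le C\theta^{-3}/\sqrt n$. The same reasoning applies to $\mathcal X$, whose norm is at most $\sqrt n+\sqrt p$. So the nonzero spectra of $X^\top X$ and $\mathcal X^*\mathcal X$ lie above
$$\mu_*=c\theta^6n.$$
This proves the singular value bound and $\mathsf V(0)<\infty$.

**Step 4: extrapolation to zero.** Choose $k$ with $k/(2k+1)\ge1/2-\epsilon$. Put $\zeta=\eta^{k/(2k+1)}$ and $\mu_1=\theta^6n\,\eta^{1/(2k+1)}$. Then
$$\log n/\mu_1=\zeta^2,\qquad(\mu_1/\mu_*)^k\le C\zeta,\qquad k\mu_1\le\mu_*.$$
For $\mu\ge\mu_1$, Theorem 2 with $t^2=2\log n$ gives the claim.

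For $\mu<\mu_1$, apply Theorem 2 at $\mu_1,2\mu_1,\dots,k\mu_1$. Lagrange interpolation at these points gives, for smooth $e$,
$$|e(\mu)|\le C_k\max_{1\le j\le k}|e(j\mu_1)|+\mu_1^k\sup_{[0,k\mu_1]}|e^{(k)}|.$$
By the spectral gap,
$$|\mathcal B^{(k)}|,|\mathsf B^{(k)}|\le C_k\mu_*^{-k},\qquad|\mathcal V^{(k)}|\le C_k\mu_*^{-k}\mathcal V,\qquad|\mathsf V^{(k)}|\le C_k\mu_*^{-k}\mathsf V.$$
The gap also shows that $\mathcal V$ and $\mathsf V$ each vary by a factor of at most $4$ on $[0,\mu_*]$. Finally, $\mathcal V(\mu_1)\le C(1+\mathsf V(\mu_1))$ by Theorem 2. Taking $e=\mathcal B-\mathsf B$ and $e=\mathcal V-\mathsf V$ gives errors $C\zeta$ and $C\zeta(1+\mathsf V)$. ∎

## 8. Proof of Theorem 4

We sort the groups by the size of $d_i$ and bound the ratios of consecutive sizes. A related analysis of scales for variance profiles appears in [15].

Let $0<\mu\le n$. Define
$$\Phi(S)=f(S)+\sum_iu_i(\mu),\qquad N(\mu)=\min_S\Phi(S).$$
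By (12), $N$ equals $\operatorname{tr}R$ plus a constant, so it is concave. The matrix $R'\succeq0$ is supported on $E_{[m]}$, and $\bar\Sigma\succeq a^3P_{[m]}$. Hence, for $\Sigma_0=\bar\Sigma$,
$$a^3N'\le\mathsf V\le N'. \tag{15}$$

For a subspace $F$ with projection $P$, set $R_F=(PR^{-1}P)^+$. Then $R^{-1/2}R_FR^{-1/2}$ is the orthogonal projection onto $R^{-1/2}F$. Therefore
$$R_F\preceq R,\qquad\operatorname{tr}R_FR^{-1}=\dim F. \tag{16}$$

**Two bounds on $\Phi$.** The matrix $B=P_S+\sum_{i\in I_S}\Sigma_i/d_i$ has rank $\dim E_S$ and satisfies $B\preceq R^{-1}$. So $\operatorname{tr}BR\le\dim E_S$. Since $\operatorname{tr}\Sigma_iR/d_i=1-u_i(\mu)$, this says
$$\Phi(S)\ge\operatorname{tr}P_SR+\sum_{i\notin I_S}u_i(\mu)\ge0. \tag{17}$$

Put $t_g=\mu+\operatorname{tr}P_gR$, so that $at_g\le d_i\le t_g$ for $i\in I_g$. Relabel the groups so that $t_1\le\dots\le t_m$. Set $t_0=\mu$, $t_{m+1}=n+p$ and $S_j=\{1,\dots,j\}$. For $F=E_{S_j}$,
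$$\operatorname{tr}R_F\le\operatorname{tr}P_{S_j}R\le mt_j/a.$$
By (16) and (1),
$$\dim F\le\operatorname{tr}R_F+\sum_{i\in I_{S_j}}(1-u_i(\mu))+\sum_{i\notin I_{S_j}}\frac{\operatorname{tr}R_F}{d_i}.$$
Consequently, for $0\le j\le m$,
$$\Phi(S_j)\le\operatorname{tr}R_F+\sum_{i\notin I_{S_j}}\frac{\mu+\operatorname{tr}R_F}{d_i}\le Cn\,\frac{t_j}{t_{j+1}}. \tag{18}$$

**Proof of (a).** Assume $\Delta>0$, and let $S_*$ be the unique minimizer of $f$. Note that $\Delta\le C$.

If $S_j\ne S_*$, then $\Phi(S_j)\ge n\Delta$ by (17), so $t_{j+1}/t_j\le C/\Delta$ by (18). The product of all $m+1$ ratios is $(n+p)/\mu$. For small $\mu$, therefore, exactly one $S_j$ equals $S_*$, and all the other ratios are at most $C/\Delta$. It follows that
$$d_i\le C\Delta^{-m}\mu\quad(i\in I_{S_*}),\qquad d_i\ge c\Delta^mn\quad(i\notin I_{S_*}).$$
Letting $\mu\downarrow0$ gives $u_i+\delta_i\ge c\Delta^m$ for all $i$, and $U\succeq c\Delta^mP_{S_*}$. Finally, (16) with $F=E_{S_*}^\perp$ gives
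$$R\succeq\Big(1+\sum_{i\notin I_{S_*}}1/d_i\Big)^{-1}(I-P_{S_*})\succeq c\Delta^m(I-P_{S_*}).$$
Hence $R_0+U\succeq c\Delta^mI$, which proves (a).

**Proof of (b), upper bound.** Multiply (18) over $j$. All the $\Phi(S_j)$ are at least $N$, and all but at most one are at least $N+n\Delta$. So
$$(N/n)(N/n+\Delta)^m\le C\lambda.$$
This gives $N/n\le C\lambda^{1/(m+1)}$ and $N/n\le C\lambda\Delta^{-m}$, hence $N/n\le C\lambda\kappa^{-m}$. Since $N$ is concave and nonnegative,
$$N'(\mu)\le N(\mu)/\mu\le C\kappa^{-m}.$$
Now use (15) and $\kappa\le C$.

**Proof of (b), lower bound.** We may assume that $\kappa$ is smaller than a suitable constant. Choose distinct sets $S,S'$ on which $f\le\min f+n\Delta$, named so that some $g$ lies in $S\setminus S'$.

For $0<\lambda_1\le1$, put $y=N(n\lambda_1)/n+\Delta$. At ridge level $\lambda_1$, both $\Phi(S)$ and $\Phi(S')$ are at most $ny$. Applying (17) to $S$ gives $\operatorname{tr}P_gR\le ny$. Applying (17) to $S'$ then gives
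$$y\ge\frac1n\sum_{i\in I_g}u_i(n\lambda_1)\ge\frac{a\lambda_1}{\lambda_1+y}.$$
Hence $y\ge\frac a2\sqrt{\lambda_1}$.

The proof of the upper bound shows that $N(\mu)/n+\Delta\le C_1\kappa$ for some $C_1\ge1$. Choose $\sqrt{\lambda_1}=4C_1\kappa/a$. For small $\kappa$ we have $\lambda<\lambda_1\le1$. By concavity,
$$N'(\mu)\ge\frac{N(n\lambda_1)-N(\mu)}{n\lambda_1}\ge\frac{C_1\kappa}{\lambda_1}=\frac c\kappa.$$
With (15), this proves (b) for $\lambda>0$. The case $\lambda=0$ follows by monotone convergence. ∎

## References

1. K. H. Huang, H. Ye, S. Laha, M. Austern. The zero pattern of a design matrix drives multiple descent in over-parameterized regression. arXiv:2607.24041.
2. C. Louart. Resolvent convergence under heterogeneous second-moment profiles and quadratic-form control. arXiv:2109.02644.
3. A. S. Bandeira, M. T. Boedihardjo, R. van Handel. Matrix concentration inequalities and free probability. *Invent. Math.* 234 (2023). arXiv:2108.06312.
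4. T. Hastie, A. Montanari, S. Rosset, R. J. Tibshirani. Surprises in high-dimensional ridgeless least squares interpolation. arXiv:1903.08560.
5. C. Cheng, A. Montanari. Dimension free ridge regression. arXiv:2210.08571.
6. T. Misiakiewicz, B. Saeed. A non-asymptotic theory of kernel ridge regression: deterministic equivalents, test error, and GCV estimator. arXiv:2403.08938.
7. J. Bigot, I.-M. Dabo, C. Male. High-dimensional analysis of ridge regression for non-identically distributed data with a variance profile. arXiv:2403.20200.
8. Y. Song, K. Gu, S. Bhattacharya, P. Sur. Quantifying the effect of distribution shift on minimum norm interpolation. arXiv:2406.13944.
9. A. Kammoun, M.-S. Alouini. No eigenvalues outside the limiting support of generally correlated Gaussian matrices. *IEEE Trans. Inform. Theory* 62 (2016).
10. M.-A. Moisescu-Pareja, E. Dohmatob. New multiple descent phenomena induced by heterogeneous data. arXiv:2610.38002.
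11. R. Rado. A theorem on independence relations. *Quart. J. Math.* 13 (1942).
12. U. Haagerup, S. Thorbjørnsen. A new application of random matrices: $\mathrm{Ext}(C^*_{\rm red}(F_2))$ is not a group. *Ann. of Math.* 162 (2005).
13. R. Wang, L. C. Lau, H. Zhou. Derandomizing matrix concentration inequalities from free probability. arXiv:2601.08111.
14. T. Brailovskaya, R. van Handel. Universality and sharp matrix concentration inequalities. arXiv:2201.05142.
15. T. Krüger, D. Renfrew. Singularity degree of structured random matrices. *Ann. Inst. Henri Poincaré Probab. Stat.* (2025).
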